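# Dispersion and Discrepancy on the Torus Using Latin Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dependence on the dimension $d$ of two point distribution problems for axis-parallel boxes on the torus. For fixed accuracy $\varepsilon$, both were known to require between $d$ and $d\log d$ points, up to constants. We show that $O(d\log(2/\varepsilon)/\varepsilon)$ points can meet every box of volume larger than $\varepsilon$, so the inverse of the dispersion is linear in $d$. The construction takes its columns from a narrow array and permutes their symbols so that a run is broken into few runs. For the discrepancy the answer is the opposite one. In high dimension the optimal number of points has order $d\log d/\varepsilon^2$. When $\varepsilon\to0$ and $\varepsilon=d^{-o(1)}$, it is asymptotic to $\kappa^2d\log d/\varepsilon^2$, where $\kappa^2=0.2036\ldots$, and random orthogonal arrays of strength one attain this constant.

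## I. Introduction

Dispersion and discrepancy measure how evenly a finite set is spread with respect to boxes. A *box* in the torus $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ is a product of $d$ arcs, where an arc may be the whole circle. Let $P$ be a multiset of $n$ points of $\mathbb T^d$, and let $\mu(B)$ be the fraction of these points that lie in $B$. The *dispersion* and the *discrepancy* of $P$ are
$$\operatorname{disp}(P)=\sup_{\mu(B)=0}\operatorname{vol}(B),\qquad \operatorname{disc}(P)=\sup_B|\mu(B)-\operatorname{vol}(B)|,$$
where $B$ ranges over boxes. We write $N_{\rm disp}(\varepsilon,d)$ and $N_{\rm disc}(\varepsilon,d)$ for the least number of points for which the respective quantity can be at most $\varepsilon$.

For boxes in the unit cube, Heinrich, Novak, Wasilkowski and Woźniakowski [7] proved that the inverse of the discrepancy is linear in $d$; see also Hinrichs [8]. Their upper bound uses the VC dimension. On the torus the VC dimension is asymptotic to $d\log_2d$, by a theorem of Gillibert, Lachmann and Müllner [6], and the same method gives $N_{\rm disc}(\varepsilon,d)=O(d\log d/\varepsilon^2)$.

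Ullrich [17] proved that both inverse functions on the torus are at least $d/\varepsilon$. Upper bounds for $N_{\rm disp}$ were given by Rudolf [15], Litvak [12], Litvak and Livshyts [13], and Arman and Litvak [1]. For fixed $\varepsilon$ they all have order $d\log d$. The gap between $d$ and $d\log d$ is recorded as open for random points in [9]. Bukh and Chao [3] study the different regime where $d$ is fixed and $n\to\infty$.

In this paper we close both gaps in $d$. For all $d$ and $0<\varepsilon<1$, we prove that
$$N_{\rm disp}(\varepsilon,d)\le C\,\frac d\varepsilon\log\frac2\varepsilon .$$
For every $c>0$, all small $\varepsilon$ and $d\ge\varepsilon^{-2-c}$, we prove that $N_{\rm disc}(\varepsilon,d)$ has order $d\log d/\varepsilon^2$. If $\varepsilon\to0$ and $\varepsilon=d^{-o(1)}$, then
$$N_{\rm disc}(\varepsilon,d)=(\kappa^2+o(1))\frac{d\log d}{\varepsilon^2},\qquad \kappa^2=\max_{\ell>0}\,2e^{-2\ell}(e^\ell-1-\ell).\tag{1}$$
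The maximum is attained where $e^\ell=1+2\ell$, and $\kappa^2=0.2036\ldots$.

Our composition of arrays loosely resembles the construction of ordered orthogonal arrays by Castoldi, Moura, Panario and Stevens [4]. They take the columns of a new array from an existing one through a hypergraph homomorphism. They verify coverage by following runs under the maps that relate the columns. In our setting, runs are intervals of symbols, and the maps come from a smaller solution of the same problem.

Some other ingredients also have precedents. Lin, Mukerjee and Tang [11] substitute a small Latin hypercube into an orthogonal array in order to control correlations between columns. Grouping coordinates is a standard step in generators for combinatorial rectangles [2]. The variance in (1) reflects Stein's observation [16] that Latin hypercube sampling removes the additive part of a function. Our lower bound uses martingales of probability measures, in the spirit of Eldan's stochastic localization [5].

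Section II reviews Latin arrays. In Section III we define the composition of two arrays and study its runs. The result on dispersion is Theorem 9, in Section IV. Section V bounds the discrepancy of random Latin arrays. Section VI gives the matching lower bound, Theorem 15, and derives (1) in Corollary 16. In Section VII we compare the bounds and state what remains open.

## II. Preliminaries on Latin Arrays

We collect the definitions and probabilistic facts used later. Logarithms are natural, and $[d]=\{1,\ldots,d\}$.

A *Latin array* $LA(n,d)$ is an $n\times d$ array over $\mathbb Z_n=\{0,\ldots,n-1\}$ in which every column is a permutation. It is an orthogonal array of strength one and index one, also known as a Latin hypercube [14]. A *random* $LA(n,d)$ has independent, uniformly distributed columns.

A *run* is a nonempty set of cyclically consecutive symbols. A *discrete box* is a product $A=A_1\times\cdots\times A_d$ of runs, and its volume is $\prod_j|A_j|/n$. An array is *$\varepsilon$-filling* if every discrete box $A$ contains at least $(\operatorname{vol}(A)-\varepsilon)n$ rows.

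Dividing the entries by $n$ turns the rows into points of $\mathbb T^d$. The grid points in a box of $\mathbb T^d$ form a discrete box or the empty set. Each side changes by at most $1/n$, so the volume changes by at most $d/n$.

Let $H$ be the size of the intersection of a fixed $z$-subset of $[n]$ with a uniformly random $k$-subset. Its mean is $zk/n$, and its variance is $\frac{n^2}{n-1}\cdot\frac kn(1-\frac kn)\cdot\frac zn(1-\frac zn)$.

**Proposition 1** ([10, Theorem 4]). *For every continuous convex function $\phi$, we have $\mathbb E\phi(H)\le\mathbb E\phi(H')$, where $H'$ is binomial with parameters $z$ and $k/n$.*

**Proposition 2** ([18]). *The variable $H$ is distributed as a sum of independent Bernoulli variables.*

Proposition 2 and the inequality $e^s-1-s\le(1+s)s^2/2$, valid for $0\le s\le1$, give
$$\mathbb E e^{s(H-\mathbb EH)}\le\exp\big((1+|s|)s^2\operatorname{Var}(H)/2\big)\qquad(|s|\le1).\tag{2}$$

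**Lemma 3.** *Let $T_1,\ldots,T_r\subseteq\mathbb Z_n$ and $y=\prod_c|T_c|/n$. The number $Z$ of rows of a random $LA(n,r)$ in $T_1\times\cdots\times T_r$ satisfies*
$$\mathbb P(Z=0)\le e^{-ny},\qquad \mathbb P\big(Z\le n(y-\varepsilon/2)\big)\le e^{-n\varepsilon^2/2}.$$

*Proof.* Let $Z_c$ count the rows that satisfy the first $c$ conditions, and let $y_c=|T_c|/n$. For $0<\sigma\le1$, Proposition 1 gives $\mathbb E(\sigma^{Z_c}\mid Z_{c-1})\le(1-y_c+y_c\sigma)^{Z_{c-1}}$. Iterating, we obtain $\mathbb E\sigma^Z\le(1-y+y\sigma)^n$. Hence the Chernoff–Hoeffding bounds for the lower tail of a binomial variable apply to $Z$. ∎

## III. Properties of Runs in Composed Arrays

In this section we build a wide array from two narrow ones. We show that its large boxes correspond to a small family of large product sets.

**Definition 4.** Let $n=tQ$. Let $X$ be an $LA(n,r)$, and let $Y$ be an $LA(Q,d')$ with rows indexed by $\mathbb Z_Q$. Let $j\mapsto(h(j),g(j))$ be an injection from $[d]$ to $[r]\times[d']$. Column $j$ of the *composed array* $X\circ Y$ is obtained from column $h(j)$ of $X$ by the permutation
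$$\pi_j(tb+u)=t\,Y(b,g(j))+u\qquad(0\le b<Q,\ 0\le u<t).$$

Thus $\pi_j$ rearranges $Q$ blocks of $t$ consecutive symbols, and $X\circ Y$ is an $LA(n,d)$.

**Example 5.** Let $X$ have columns $(0,1,2,3,4,5)$ and $(3,0,4,1,5,2)$, and let $Y$ have columns $(0,1,2)$ and $(0,2,1)$. The transpose of $X\circ Y$ is
$$\begin{bmatrix}0&1&2&3&4&5\\0&1&4&5&2&3\\3&0&4&1&5&2\\5&0&2&1&3&4\end{bmatrix}.$$
The run $\{1,2,3\}$ in the second column of $X\circ Y$ comes from the two runs $\{1\}$ and $\{4,5\}$ in the first column of $X$.

The *pullback* of a discrete box $A$ is the tuple $(T_1,\ldots,T_r)$, where
$$T_c=\bigcap_{h(j)=c}\pi_j^{-1}(A_j).$$
A row of $X\circ Y$ lies in $A$ exactly when the same row of $X$ lies in $T_1\times\cdots\times T_r$. The pullback does not depend on $X$.

**Proposition 6.** *Let $0<\varepsilon\le1/2$ and $\eta=\varepsilon^5/32$. Suppose that $Y$ is $\eta$-filling and $d'/Q\le\eta$. If $\operatorname{vol}(A)\ge\varepsilon$, then*
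$$\prod_c\frac{|T_c|}n\ge(1-\varepsilon/2)\operatorname{vol}(A).$$

*Proof.* Write $a_j=|A_j|/n$, $y_c=|T_c|/n$, $v_c=\prod_{h(j)=c}a_j$ and $\ell_c=-\log v_c$. Then $v_c\ge\varepsilon$ and $\sum_c\ell_c\le1/\varepsilon$. We consider two cases.

*Case 1: $\ell_c\le\varepsilon^2/4$.* The union bound gives
$$y_c\ge1-\sum_{h(j)=c}(1-a_j)\ge1-\ell_c\ge v_c(1-\ell_c^2).$$
The sum of $\ell_c^2$ over these $c$ is at most $\varepsilon/4$.

*Case 2: $\ell_c>\varepsilon^2/4$.* For fixed $u$, the symbols $z\in\mathbb Z_Q$ with $tz+u\in A_j$ form a run of size at least $Qa_j-1$. We apply the filling property of $Y$ to these runs and average over $u$. This gives
$$y_c\ge v_c-d'/Q-\eta\ge v_c(1-2\eta/\varepsilon).$$
There are at most $4/\varepsilon^3$ such indices, so their relative losses sum to at most $8\eta/\varepsilon^4=\varepsilon/4$.

Multiplying over $c$ proves the result. ∎

**Proposition 7.** *If $Q\le\varepsilon d$ and $n\ge6d$, then the discrete boxes of volume at least $\varepsilon$ have at most $(rn/d)^{6d}$ distinct pullbacks.*

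*Proof.* The block boundaries cut the complement of $A_j$ into at most $(1-a_j)Q+2$ intervals, and $\pi_j^{-1}$ maps each of them to an interval. Since $\sum_j(1-a_j)\le\log(1/\varepsilon)\le1/\varepsilon$, there are at most $3d$ intervals in all.

Place $r$ copies of $\{0,\ldots,n-1\}$ end to end. The complements of $T_1,\ldots,T_r$ then form a union of at most $3d$ intervals. This union is determined by at most $6d$ of the $rn+1$ possible boundary positions. The number of choices is at most $(e(rn+1)/(6d))^{6d}\le(rn/d)^{6d}$. ∎

When $r$ and $n/d$ are bounded, this count is $e^{O(d)}$. A direct count of the boxes gives $e^{O(d\log d)}$.

## IV. Point Sets of Small Dispersion from Composed Arrays

Proposition 6 needs a filling array with few rows. We obtain one by induction on the number of columns.

**Proposition 8.** *There is an absolute constant $C_0$ with the following property. For all $d\ge1$ and $0<\varepsilon\le1/2$, and every power of two $n\ge C_0d/\varepsilon^3$, there is an $\varepsilon$-filling $LA(n,d)$.*

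*Proof.* We use induction on $d$, for all $\varepsilon$ simultaneously. Let $\eta=\varepsilon^5/32$ and
$$r_0=\lceil4C_0/(\varepsilon\eta^3)\rceil\le2^{18}C_0\varepsilon^{-16}.$$

If $d\le r_0$, take $r=d$, $Q=d'=1$ and $h(j)=j$. Then $T_j=A_j$, and the conclusions of Propositions 6 and 7 hold directly, since the complements consist of at most $2d$ intervals.

If $d>r_0$, take $r=r_0$ and $d'=\lceil d/r\rceil\le2d/r<d$. Let $Q$ be the power of two in $[C_0d'/\eta^3,\,2C_0d'/\eta^3)$. By induction there is an $\eta$-filling $LA(Q,d')$, which we take as $Y$. We have $d'/Q\le\eta$ and $Q\le\varepsilon d$, so Propositions 6 and 7 apply.

In both cases, let $n=Fd$ be any power of two with $F\ge6$. Then $Q$ divides $n$. Let $X$ be a random $LA(n,r)$. Boxes of volume less than $\varepsilon$ impose no condition. For the others, Lemma 3 and a union bound over the pullbacks give
$$\mathbb P(X\circ Y\text{ is not }\varepsilon\text{-filling})\le\exp\big(6d\log(r_0F)-dF\varepsilon^2/2\big).\tag{3}$$
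If $F\ge C_0/\varepsilon^3$, then $r_0\le2^{18}F^6$ and $F\varepsilon^2\ge F^{1/3}$. The right side of (3) is therefore less than one, provided that $F^{1/3}>12\log(2^{18}F^7)$ for all $F\ge C_0$. This condition fixes $C_0$. ∎

We can now prove our first main result.

**Theorem 9.** *There is an absolute constant $C$ such that the following hold for all $d\ge1$ and $0<\varepsilon<1$.*

1. *We have $d/\varepsilon\le N_{\rm disp}(\varepsilon,d)\le Cd\,\varepsilon^{-1}\log(2/\varepsilon)$.*
2. *There is a set of at most $Cd\,\varepsilon^{-2}\log(2/\varepsilon)$ points with $\mu(B)\ge\operatorname{vol}(B)-\varepsilon$ for every box $B$.*

*Proof.* The lower bound is [17, Theorem 1]. For the upper bounds, first let $\varepsilon\le1/2$, and use the array $X\circ Y$ from the previous proof. The pullback of a discrete box of volume at least $\varepsilon$ has density at least $\varepsilon/2$. By Lemma 3, the probability that some such box contains no row is at most
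$$\exp\big(6d\log(r_0F)-dF\varepsilon/2\big).$$
Since $\log r_0=O(\log(2/\varepsilon))$, this is less than one when $F$ is a large constant multiple of $\varepsilon^{-1}\log(2/\varepsilon)$. Likewise, (3) is less than one when $F$ is a large constant multiple of $\varepsilon^{-2}\log(2/\varepsilon)$.

Passing to $\mathbb T^d$ changes volumes by at most $d/n\le\varepsilon$. We obtain both statements with $2\varepsilon$ in place of $\varepsilon$, which suffices. ∎

## V. The Discrepancy of Random Latin Arrays

We turn to two-sided estimates. In this section we prove the upper bound in (1).

**Theorem 10.** *Let $d\to\infty$ and $n/(d\log d)\to\infty$. With probability tending to one, the point set $P$ of a random $LA(n,d)$ satisfies $\operatorname{disc}(P)\le4\sqrt{d\log n/n}$. If also $n\le d^{1+o(1)}$, then with probability tending to one*
$$\operatorname{disc}(P)\le(\kappa+o(1))\sqrt{d\log d/n}.$$

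*Proof.* The error $d/n$ is negligible, so we work with discrete boxes. Fix one, with sides $1-\delta_j$. Put $v_j=\prod_{i\le j}(1-\delta_i)$, $v=v_d$ and $u_j=v/v_j$. Let $p_j$ be the fraction of rows that satisfy the first $j$ conditions.

The sequence $nu_jp_j$ is a martingale from $nv$ to $np_d$. Its increments are centered hypergeometric variables multiplied by $u_j\le1$. The sum of their conditional variances is
$$V=\frac{n^2}{n-1}\sum_ju_j^2\,\delta_j(1-\delta_j)\,p_{j-1}(1-p_{j-1}).$$
For $0<\alpha\le\sigma^2$, the exponential supermartingale given by (2) with $s=\pm\alpha/\sigma^2$ yields
$$\mathbb P\big(|p_d-v|\ge\alpha,\ V\le n\sigma^2\big)\le2\exp\Big(-\Big(1-\frac\alpha{\sigma^2}\Big)\frac{n\alpha^2}{2\sigma^2}\Big).\tag{4}$$
Since $\sum_ju_j\delta_j=1-v$, we always have $V\le n/2$. There are at most $n^{2d}$ discrete boxes. Taking $\sigma^2=1/2$ and $\alpha=3\sqrt{d\log n/n}$ proves the first statement.

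On the event of the first statement, $p_j=v_j+o(1)$ for all boxes and all $j$. Moreover,
$$u_j^2\delta_j(1-\delta_j)v_{j-1}(1-v_{j-1})=v^2\Big(\frac1{v_j}-\frac1{v_{j-1}}-\frac{\delta_j}{1-\delta_j}\Big),$$
and $\delta/(1-\delta)\ge-\log(1-\delta)$. Hence, uniformly over the boxes,
$$V/n\le v^2(1/v-1+\log v)+o(1)\le\kappa^2/2+o(1).$$

Now let $n\le d^{1+o(1)}$ and $R=\log(n/d)$. The number of discrete boxes with $\sum_j\delta_j\le R+1$ is at most
$$n^d\binom{\lfloor n(R+1)\rfloor+d}{d}=\exp\big((1+o(1))d\log d\big).$$
By (4), all of them satisfy the claimed bound with probability tending to one. Any other discrete box lies inside one with $R\le\sum_j\delta_j\le R+1$, obtained by dropping conditions. The larger box has volume at most $d/n$, so the bound extends to all boxes. ∎

## VI. Overfull Boxes in Arbitrary Point Sets

In this section we show that the constant $\kappa$ cannot be improved. We build a random box by deleting one short arc in each coordinate. Later deletions are steered toward points that have already been removed, so the box keeps more points than its volume suggests.

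Throughout the section,
$$\lambda=\log(d^2/n),\qquad\varepsilon=\sqrt{d\lambda/n},$$
and limits are taken as $\lambda\to\infty$ and $\varepsilon\to0$.

If coordinate $j$ is cut into $m$ equal half-open arcs, their preimages in $\mathbb T^d$ are the *slabs* of that coordinate. For a vector $q$ indexed by these slabs, $q(x)$ denotes the entry of the slab that contains $x$.

**Lemma 11.** *Let $G$ be a set of coordinates, each cut into $m$ slabs. For $j\in G$, let $q_j$ have entries in $[0,\gamma]$ and total mass at most one. Put*
$$f(x)=\sum_{j\in G}q_j(x),\qquad\omega=\frac1m\sum_{j\in G}\|q_j\|_1 .$$
*If $\omega$ is bounded and $\operatorname{disc}(P)$, $\gamma$ and $1/m$ tend to zero, then $f-\omega\to0$ in $\mu$-measure, uniformly in the vectors $q_j$.*

*Proof.* Let $z\in\{1/2,1\}$. Independently for $j\in G$, delete at most one slab of coordinate $j$, choosing $J$ with probability $zq_j(J)$. What remains is a box. Taking expectations gives
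$$\Big|\int\prod_j(1-zq_j(x))\,d\mu-\prod_j\big(1-z\|q_j\|_1/m\big)\Big|\le\operatorname{disc}(P).$$
For $\gamma\le1/2$ the integrand lies between $e^{-(1+\gamma)zf}$ and $e^{-zf}$, and these differ by at most $\gamma$. Thus $\int e^{-zf}d\mu=e^{-z\omega}+o(1)$. Combining the two values of $z$, we obtain $\int(e^{-f/2}-e^{-\omega/2})^2d\mu=o(1)$. ∎

### A. The random box

Assume that $\operatorname{disc}(P)\le\varepsilon$. Let $\ell$ attain the maximum in (1). Fix a large integer $s$ and a small $\eta\in(0,1/10)$. Implied constants may depend on $s$ and $\eta$ unless we say otherwise. For $0\le a,b<s$, define
$$\theta=\ell/s,\qquad v_a=e^{-a\theta},\qquad H_b=\theta\sum_{a<b}1/v_a .$$
Put $\rho_0=\eta$, and $\rho_b=(1-\eta)H_b/\sum_{b'}H_{b'}$ for $b\ge1$. Choose disjoint sets of coordinates $G_0,\ldots,G_{s-1}$ with $|G_b|=\lfloor\rho_bd\rfloor$. Cut each coordinate of $G_b$ into $m_b=\lfloor|G_b|/\theta\rfloor$ slabs. For $a<b$, let
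$$K_{ab}=\Big\lfloor\frac{(1-\eta)v_an}{m_b}\Big\rfloor,\qquad t_{ab}=\frac{1-3\eta}{v_a}\sqrt{\frac{2\lambda m_b}{nH_b}} .$$
Then $K_{ab}\to\infty$ and $t_{ab}=O(\varepsilon)$. A slab is *light* if it contains at most $L=(n/d)e^{\eta\lambda/2}$ points of $P$.

Each slab $J$ of a coordinate $j\in G_b$ carries a weight $w_j(J)$, initially $(1-\eta)/m_b$. At all times we put
$$Z_j=\sum_Jw_j(J),\qquad q_j(J)=w_j(J)+(1-Z_j)/m_b .$$
The process has stages $a=0,\ldots,s-1$. The vectors $q_i$ with $i\in G_a$ do not change after stage $a$ begins. The stage has three parts.

1. *Activation.* Let $f_a(x)=\sum_{i\in G_a}q_i(x)$, and let $f'_a(x)$ be the part of this sum that comes from light slabs. A point $x\in P$ is *active* if it lies in no slab deleted so far, $f'_a(x)\ge(1-\eta)\theta$, and $|f_{a'}(x)-\theta|\le\eta\theta$ for all $a'\le a$.

2. *Marking.* Let $J$ be a slab of a coordinate in $G_b$, with $b>a$. If $J$ contains at least $K_{ab}$ active points, let $M(J)$ consist of $K_{ab}$ of them. Otherwise let $M(J)=\emptyset$.

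3. *Deletion.* For each $i\in G_a$ in turn, draw a slab $I_i$ with distribution $q_i$ and delete it. Let $X_i(J)$ indicate that $I_i$ is light and meets $M(J)$, and let $p_i(J)$ be the conditional probability of this event. For all $b>a$ and $j\in G_b$, multiply $w_j(J)$ by
$$1+t_{ab}\big(X_i(J)-p_i(J)\big),$$
unless $J$ is frozen.

A slab becomes permanently *frozen* when its weight exceeds $e^{(1-\eta)\lambda}$ times its initial weight. All slabs of coordinate $j$ become frozen when $Z_j>1-\eta/2$.

Because of the first freezing rule, all entries of $w_j$ and $q_j$ are at most
$$\gamma=C'(d/n)e^{-\eta\lambda}$$
for a constant $C'$. A light slab meets at most $L$ of the sets $M(J)$ of one coordinate, so
$$\sum_Jw_j(J)X_i(J)\le L\gamma=O(e^{-\eta\lambda/2}).\tag{5}$$
Hence $Z_j$ increases by $o(1)$ in one step and never exceeds one. Thus $q_j$ is always a probability vector, and its entries, like those of $w_j$, are martingales.

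For a slab $J$ of a coordinate in $G_b$, the definition of an active point gives
$$\sum_{i\in G_a}p_i(J)\le\sum_{x\in M(J)}f_a(x)\le\theta v_an/m_b .$$
Write $t_i=t_{ab}$ for $i\in G_a$. Summing over all draws before stage $b$, we always have
$$\sum_it_i^2p_i(J)\le2(1-3\eta)^2\lambda,\qquad \gamma\sum_it_ip_i(J)=o(\varepsilon).\tag{6}$$

Let $B$ be the box left at the end. Its volume is $e^{-\ell}+O(1/d)$, and $1/d=o(\varepsilon)$. We write $w_j^{\rm end}$ for the final weights.

### B. Properties of the process

The next two lemmas show that little weight is frozen or left unmarked.

**Lemma 12.** *For every coordinate $j$, we have $\mathbb E\sum_{J\ \mathrm{frozen}}w_j^{\rm end}(J)=o(1)$.*

*Proof.* Let $W$ be the ratio of the final weight of $J$ to its initial weight. By Taylor's formula, each update factor has conditional $(1+\eta)$-th moment at most $\exp\big((1+o(1))\eta(1+\eta)t_i^2p_i(J)/2\big)$. By (6), $\mathbb EW^{1+\eta}\le e^{\eta(1-2\eta)\lambda}$. Therefore
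$$\mathbb E\big[W;\ W>e^{(1-\eta)\lambda}\big]\le e^{-\eta^2\lambda}=o(1).$$
This deals with the first freezing rule.

By (5), the conditional variance of an increment of $Z_j$ is at most $L\gamma\,t_i^2\sum_Jw_j(J)p_i(J)$. Since $p_i(J)$ is known before draw $i$, we may replace $w_j$ by $w_j^{\rm end}$ when taking expectations. Then (6) gives $\operatorname{Var}(Z_j^{\rm end})\le2\lambda L\gamma=o(1)$. The second freezing rule thus applies with probability $o(1)$, and it freezes weight at most one. ∎

**Lemma 13.** *Let $a<b$. With the weights and marks at the start of stage $a$,*
$$\mathbb E\ \frac1{m_b}\sum_{j\in G_b}\ \sum_{J:\,M(J)=\emptyset}w_j(J)=o(1).$$

*Proof.* Each coordinate has at most $n/L=o(d)$ slabs that are not light. Since $\mathbb Eq_i(J)=1/m_a$ for $i\in G_a$, these slabs have expected total mass $o(1)$. By Lemma 11, with probability $1-o(1)$, the functions $f'_a,f_0,\ldots,f_a$ all equal $\theta+o(1)$ outside a set of $\mu$-measure $o(1)$. The current box has measure $v_a+o(1)$, since $\operatorname{disc}(P)\le\varepsilon$. So, with probability $1-o(1)$, the set $S$ of active points has $\mu(S)\ge v_a-o(1)$.

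Let $\omega$ be the bounded random variable in the statement. Apply Lemma 11 to the vectors $w_j$, $j\in G_b$, restricted to the slabs with $M(J)=\emptyset$. The resulting function $f$ satisfies $\int_Sf\,d\mu\ge v_a\omega-o(1)$. Each of these slabs has $\mu(J\cap S)\le(1-\eta)v_a/m_b$, so also $\int_Sf\,d\mu\le(1-\eta)v_a\omega$. Hence $\omega=o(1)$ with probability $1-o(1)$. ∎

Fix $x\in P$. Let $\mathbb E^*$ refer to the process in which each $I_i$ is drawn from $q_i$ conditioned on $x\notin I_i$. All other rules, including the formula for $p_i(J)$, stay the same. By the chain rule, if $\Phi$ depends only on the draws before $i$, then
$$\mathbb E\big[\Phi;\ x\text{ survives these draws}\big]=\mathbb E^*\Big[\Phi\prod_{i'\text{ before }i}(1-q_{i'}(x))\Big].\tag{7}$$

Let $i\in G_a$ and $j\in G_b$ with $a<b$, and let $J$ be the slab of coordinate $j$ that contains $x$. Just before draw $i$, put $\Phi_{ij}(x)=w_j(J)q_i(x)$ if $x\in M(J)$, $J$ is not frozen, and the slab of $x$ in coordinate $i$ is light. Otherwise put $\Phi_{ij}(x)=0$. Define
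$$\Gamma(x)=\sum_{a<b}t_{ab}\sum_{i\in G_a}\sum_{j\in G_b}\mathbb E^*\Phi_{ij}(x).$$

**Lemma 14.** *Uniformly in $x\in P$, we have $\mathbb P(x\in B)\ge e^{-\ell}\big(1+\Gamma(x)\big)-o(\varepsilon)$.*

*Proof.* Condition on the past. For any slab $J$ of a later stage,
$$\mathbb E^*X_i(J)-p_i(J)=\frac{p_i(J)q_i(x)-\mathbb P(X_i(J)=1,\ x\in I_i)}{1-q_i(x)}.\tag{8}$$
Let $J$ be the slab of $x$ in coordinate $j\in G_b$. When $\Phi_{ij}(x)\ne0$, the probability in (8) equals $q_i(x)$. So, under $\mathbb E^*$, the conditional mean of the updated weight is at most
$$w_j(J)\big(1+2\gamma t_ip_i(J)\big)-t_i\Phi_{ij}(x).$$
Multiply by the predictable factor $\exp(-2\gamma\sum_{i'}t_{i'}p_{i'}(J))$, where the sum runs over the draws up to $i$, and telescope. By (6),
$$\mathbb E^*w_j^{\rm end}(J)\le\frac{1-\eta+o(\varepsilon)}{m_b}-\sum_it_i\,\mathbb E^*\Phi_{ij}(x).\tag{9}$$

Let $U=\sum_i\mathbb E^*q_i(x)$, where each $q_i$ is taken at the time of its draw. By (5) and (8), the conditional drift of $Z_j$ at draw $i$ is at least $-2t_iL\gamma\,q_i(x)$. Hence
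$$1-\mathbb E^*Z_j^{\rm end}\le\eta+o(\varepsilon)U.\tag{10}$$
We combine (9) and (10) and sum over $j$. Since $\sum_b|G_b|/m_b=\ell+O(1/d)$, this gives
$$U\le\ell-\Gamma(x)+o(\varepsilon)(1+U).$$
In particular $U=O(1)$, so $U\le\ell-\Gamma(x)+o(\varepsilon)$. Finally, by (7) applied to all the draws and Jensen's inequality,
$$\mathbb P(x\in B)=\mathbb E^*\prod_i(1-q_i(x))\ge e^{-(1+\gamma)U}.$$
Since $\gamma=o(\varepsilon)$, the result follows. ∎

### C. The lower bound

**Theorem 15.** *Let $\lambda=\log(d^2/n)\to\infty$ and $d\lambda/n\to0$. Every multiset $P$ of $n$ points in $\mathbb T^d$ satisfies*
$$\operatorname{disc}(P)\ge(\kappa-o(1))\sqrt{\frac{d\log(d^2/n)}n}.$$

*Proof.* Since $\kappa<1$, we may assume that $\operatorname{disc}(P)\le\varepsilon$ and run the process. We estimate the average of $\Gamma$.

Let $i\in G_a$ and $j\in G_b$ with $a<b$. If $x$ is active at stage $a$, the product in (7) is at most $e^{-(1-\eta)a\theta}\le v_ae^{\eta\ell}$. Therefore
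$$\mathbb E^*\Phi_{ij}(x)\ge\frac{e^{-\eta\ell}}{v_a}\,\mathbb E\big[\Phi_{ij}(x);\ x\text{ survives the draws before }i\big].\tag{11}$$

Condition on the state at the start of stage $a$. Let $J$ be a slab of coordinate $j$, with current weight $w$, and let $x\in M(J)$. The weight of $J$ just before draw $i$ has mean $w$. Two events must be removed from this mean.

- The event $x\in I_{i'}$, for an earlier $i'\in G_a$, contributes at most $(1+t_{ab})q_{i'}(x)w$. Together these events contribute at most $2\theta w$.
- The event that $J$ is already frozen contributes at most $\mathbb E[w_j^{\rm end}(J);\,J\text{ frozen}]$.

Since $f'_a(x)\ge(1-\eta)\theta$, the conditional expectations on the right of (11), summed over $i\in G_a$, are at least
$$(1-\eta)\theta\Big((1-2\theta)w-\mathbb E\big[w_j^{\rm end}(J);\,J\text{ frozen}\big]\Big).$$

We sum this over the $K_{ab}$ points of $M(J)$, over the marked slabs $J$, and over $j\in G_b$, and remove the conditioning. By Lemmas 12 and 13 and the identity $\mathbb EZ_j=1-\eta$, we obtain
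$$\frac1n\sum_{x\in P}\sum_{i\in G_a}\sum_{j\in G_b}\mathbb E^*\Phi_{ij}(x)\ge(1-\zeta)\,\theta\,\frac{|G_b|K_{ab}}{nv_a}\ge(1-\zeta)\theta^2 .$$
Here and below, $\zeta$ denotes a quantity of the form $O(\eta+\theta)+o(1)$, with an absolute implied constant. The definitions of $t_{ab}$ and $\rho_b$ now give
$$\frac1n\sum_{x\in P}\Gamma(x)\ge(1-\zeta)\sum_{a<b}t_{ab}\theta^2=(1-\zeta)\,\varepsilon\sum_{b\ge1}\sqrt{2\theta\rho_bH_b}=(1-\zeta)\,\varepsilon\sqrt{2\theta\sum_bH_b}.$$
By Riemann sums, $\theta\sum_bH_b=e^\ell-1-\ell+O(\theta)$. Lemma 14 then yields
$$\operatorname{disc}(P)\ge\mathbb E\mu(B)-\operatorname{vol}(B)\ge(1-\zeta)\,\varepsilon\,e^{-\ell}\sqrt{2(e^\ell-1-\ell)}=(1-\zeta)\kappa\varepsilon .$$
Since $\eta$ and $\theta$ can be arbitrarily small, the theorem follows. ∎

Our second main result combines Theorems 10 and 15. From now on $\varepsilon$ is again a free parameter.

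**Corollary 16.**

1. *For every $c>0$ there are $\varepsilon_0,c_1,c_2>0$ such that, whenever $\varepsilon\le\varepsilon_0$ and $d\ge\varepsilon^{-2-c}$,*
$$c_1\frac{d\log d}{\varepsilon^2}\le N_{\rm disc}(\varepsilon,d)\le c_2\frac{d\log d}{\varepsilon^2}.$$
2. *If $\varepsilon\to0$ and $\log(1/\varepsilon)=o(\log d)$, then $N_{\rm disc}(\varepsilon,d)=(\kappa^2+o(1))\,d\log d/\varepsilon^2$.*

*Proof.* The upper bounds follow from Theorem 10.

For the lower bound in item 1, let $n_1=c_1d\log d/\varepsilon^2$ with $c_1\le1$. Suppose that some multiset of at most $n_1$ points has discrepancy at most $\varepsilon$. Repeating all its points equally often, we may assume that its size $n$ lies in $[n_1/2,n_1]$. Put $c'=c/(4+2c)$. If $\varepsilon_0$ is small enough in terms of $c$ and $c_1$, then $c'\log d\le\lambda\le\log d$, and Theorem 15 applies with the constant $0.4<\kappa$. It gives $\varepsilon\ge0.4\,\varepsilon\sqrt{c'/c_1}$, which is false for $c_1=c'/10$.

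In item 2, put $n=N_{\rm disc}(\varepsilon,d)$. By item 1, $n=d^{1+o(1)}$ and $n/(d\log d)\to\infty$. Thus $\lambda=(1+o(1))\log d$, and Theorem 15 gives the lower bound. ∎

## VII. A Comparison of the Bounds and Constructions

Table I compares our results with the earlier bounds cited in Section I. Constant factors are omitted.

**Table I.** Number of points needed on $\mathbb T^d$.

| Quantity | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $N_{\rm disp}$, $\varepsilon$ fixed | $d$ | $d\log d$ | $d$ |
| $N_{\rm disc}$, $\varepsilon$ small, $d\ge\varepsilon^{-2-c}$ | $d/\varepsilon$ | $d\log d/\varepsilon^2$ | $d\log d/\varepsilon^2$ |

The repetition of columns explains why the two answers differ. The map $h$ of Definition 4 sends $d$ columns to a number of columns bounded in terms of $\varepsilon$. Repeating columns without changing them would fail, since two equal columns leave an empty box of volume $1/4$. The permutations $\pi_j$ repair this while keeping the number of runs small.

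Columns with the same image can still delete the same rows. Such overlaps only put extra points in a box, so they do not affect the dispersion. They do affect the discrepancy, and Section VI shows that every point set allows enough of them to force the factor $\log d$.

Three questions remain open. We have not determined whether the factor $\log(2/\varepsilon)$ in Theorem 9 is necessary. Theorem 15 does not cover $n\ge d^2$, where orthogonal arrays of strength two on $d$ or more symbols become available. Finally, both upper bounds are probabilistic, and it would be interesting to attain them with explicit arrays, such as those obtained from shift register sequences in [4].
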